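\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Explicit Poisson generic numbers]{Explicit numbers obeying the Poisson law\\ for single and multiple recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Kifer and Rapaport proved Poisson limit theorems for multiple occurrences of a
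long word in the base $b$ expansion of a random number. A fixed number is called
Poisson generic if the Poisson law for single occurrences holds in its expansion
when the word is random instead. Almost all numbers are Poisson generic, but no
explicit example has been known. We give such examples in every base. One is the
concatenation of the periods of the fractions $1/(p_1^ip_2^j)$, and its orbit
under multiplication by $b$ also has Poissonian correlations of all orders.
Another is the concatenation of the periods of all fractions with prime
denominators. A third obeys the nonconventional Poisson law for all patterns of
times $d_1k,\dots,d_\ell k$ at once, although its $k$-th digit can be computed
in time polynomial in $\log k$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Fix an integer $b\geq2$ and let $Tx=bx \pmod 1$. For integers
$1\leq d_1<\dots<d_\ell$ the sums
\begin{equation}\label{1.1}
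S^A_N(x)=\sum_{k=1}^N\bbI_A(T^{d_1k}x)\,\bbI_A(T^{d_2k}x)\cdots\bbI_A(T^{d_\ell k}x)
\end{equation}
count multiple recurrence events of the kind used in Furstenberg's proof
\cite{Fu2} of Szemer\'edi's theorem. They are called nonconventional when
$\ell>1$. Let $A=A_w$ be the set of numbers whose expansion begins with a word
$w$ of length $n$, and let $N\sim tb^{\ell n}$. The events are then rare, and one
expects a Poisson limit with parameter $t$. For $\ell=1$ there is a large
literature on such limits (see \cite{Pi} and the survey \cite{Ha}). For general
$\ell$, Kifer \cite{Ki} obtained the Poisson limit along the initial words of
almost every sequence, and Kifer and Rapaport \cite{KR} obtained it for every
nonperiodic sequence.

In these theorems $x$ is random, so they say nothing about any particular
expansion. To make the Poisson law a property of one orbit, fix $x$ and choose
$w$ at random. For $\ell=d_1=1$ this leads to Rudnick's notion of a
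\emph{Poisson generic} number. Peres and Weiss proved that almost every number is
Poisson generic and that this property is strictly stronger than normality (see
\cite{We}, \cite{ABM}, and \cite{ABC}, \cite{HP} for extensions).

Borel's theorem on normal numbers was followed by the examples of Champernowne
\cite{Ch} and of Copeland and Erd\H os \cite{CE}. Weiss \cite{We} raised the
corresponding problem of exhibiting a Poisson generic number. It is of a
different nature. Normality concerns words of a fixed length, while here one has
to know, among the first $N$ digits, the statistics of words of length
$\log_bN$, a typical one of which occurs a bounded number of times.

Two partial answers are known. \'Alvarez, Becher and Mereb \cite{ABM} made the
almost sure argument effective and deduced that computable Poisson generic
numbers exist. Becher and Sac Himelfarb \cite{BS} constructed, for one prescribed
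$t$, a sequence obeying the Poisson law for that $t$; in base $2$ they require
$t\leq\log2$. See \cite{SS} for a recent account. The situation is similar for
the local statistics of the points $b^kx \pmod 1$. They are Poissonian for almost
every $x$ by a theorem of Rudnick and Zaharescu \cite{RZ}, but the explicit
candidates examined in \cite{PS} and \cite{LS}, including Champernowne's number,
fail already for pair correlations.

We solve both problems in every base. In base $10$ our first two examples are
\begin{align*}
\alpha&=0.3\ 142857\ 1\ 047619\ 037\ 020408163265\ldots,\\
\beta&=0.3\ 6\ 142857\ 09\ 18\ 27\ 36\ 45\ 076923\ 153846\ldots
\end{align*}
The first lists the periods of $1/3,1/7,1/9,1/21,1/27,1/49,\dots$, with
denominators $3^i7^j$. The second lists the periods of the fractions with prime
denominators. We then construct a number $\gamma$ for which the sums (\ref{1.1})
obey the Poisson law for every $\ell$ and all $d_1,\dots,d_\ell$. This is a
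counterpart, for one explicitly given orbit, of the nonconventional Poisson
theorem of \cite{Ki} and \cite{KR} for base $b$ expansions.

Mixing is not available for a single orbit. Our guiding principle is the
classical one that a superposition of many sparse independent point processes is
nearly Poisson (see \cite{Gr}). The orbit is cut into pieces which are rigid
enough to be described exactly, and independence of different pieces is derived
from arithmetic. For $\alpha$ it comes from $p$-adic valuations, and for $\beta$
from the theorem of Green, Tao and Ziegler on linear equations in primes. The
case $\ell>1$ has an additional difficulty. Only about $N^{1/\ell}\leq\sqrt N$
indices $k\leq N$ should contribute to (\ref{1.1}) for any word at all, so even
the first moment is beyond estimates with square root errors. The digits of
$\gamma$ are arranged so that these indices can be recovered from $w$ by the
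Chinese remainder theorem.

Section \ref{sec2} contains the three constructions and the statements of the
results, and Section \ref{sec3} contains four auxiliary lemmas. The numbers
$\alpha$, $\beta$ and $\gamma$ are treated in Sections \ref{sec4}, \ref{sec5} and
\ref{sec6}, which can be read independently of each other.

\section{Preliminaries and main results}\label{sec2}

We identify $x=\sum_{t\geq0}x_tb^{-t-1}\in[0,1)$ with its sequence of digits and
$T$ with the shift. We write $e(u)=e^{2\pi iu}$, denote by $\|u\|$ the distance
from $u$ to $\bbZ$, and denote by $|B|$ the Lebesgue measure of $B$, or its
cardinality if $B$ is finite. Convergence of point processes means convergence in
distribution for the vague topology. The standard Poisson process is the one
whose intensity is Lebesgue measure.

Let $d=(d_1,\dots,d_\ell)$ with $1\leq d_1<\dots<d_\ell$, and let $w$ be uniformly
distributed in $\{0,\dots,b-1\}^n$. For a fixed $x$ consider the point process
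\begin{equation}\label{2.1}
M^d_n=\sum_{k\geq1}X_k(w)\,\delta_{k/b^{\ell n}},\qquad
X_k(w)=\prod_{i=1}^\ell\bbI_{A_w}(T^{d_ik}x).
\end{equation}
We call $x$ \emph{$d$-Poisson generic} if $M_n^d$ converges to the standard
Poisson process on $[0,\infty)$. In particular, for all $t>0$ and $j\geq0$ we then
have
\begin{equation}\label{2.2}
\lim_{n\to\infty}b^{-n}\,\#\big\{w:\ S^{A_w}_{\lfloor tb^{\ell n}\rfloor}(x)=j\big\}
=e^{-t}\frac{t^j}{j!}.
\end{equation}
For $d=(1)$ we say that $x$ is \emph{Poisson generic}. This is the strong form of
the notion, as in \cite{ABC}. The definition in \cite{ABM} asks only for
(\ref{2.2}).

If $q>1$ is coprime to $b$, let $\tau(q)$ be the order of $b$ modulo $q$. The
\emph{period} of a reduced fraction $a/q\in(0,1)$ is the word formed by its first
$\tau(q)$ digits. Choose two distinct primes $p_1,p_2$ not dividing $b$, and let
$\cQ$ be the set of integers $p_1^ip_2^j>1$ with $i,j\geq0$. The digits of
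$\alpha$ are obtained by concatenating the periods of $1/q$ for $q\in\cQ$, in
increasing order of $q$.

\begin{theorem}\label{thm2.1}
The number $\alpha$ is Poisson generic. Moreover, the sequence $b^k\alpha\pmod1$
has Poissonian correlations of all orders: for every $r\geq2$ and all bounded
intervals $J_1,\dots,J_{r-1}$, as $N\to\infty$,
\begin{equation}\label{2.3}
\frac1N\#\big\{(k_1,\dots,k_r):\ (b^{k_\nu}-b^{k_r})\alpha\in N^{-1}J_\nu+\bbZ
\text{ for all }\nu<r\big\}\longrightarrow\prod_{\nu<r}|J_\nu|,
\end{equation}
where $k_1,\dots,k_r$ run over distinct integers in $[1,N]$.
\end{theorem}

By a standard argument (see Appendix A of \cite{KuR}), (\ref{2.3}) implies that
the gaps between neighboring points $b^k\alpha\pmod 1$, $k\leq N$, multiplied by
$N$, are asymptotically exponentially distributed. Stoneham \cite{St} built normal
numbers from periods of fractions whose denominators are powers of one integer.
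The role of the second prime is to provide unboundedly many denominators of
comparable size.

Next, for each prime $p\nmid b$ split $\{1,\dots,p-1\}$ into orbits of
multiplication by $b$ modulo $p$. Write down the period of $a/p$ for the least
element $a$ of each orbit, in increasing order of $a$. This gives a word of length
$p-1$. The digits of $\beta$ are obtained by concatenating these words in
increasing order of $p$.

\begin{theorem}\label{thm2.2}
The number $\beta$ is Poisson generic.
\end{theorem}

The proof shows that the fractions with prime denominators, viewed from a random
point, converge to a Poisson process. Their pair correlation was found by Xiong and
Zaharescu \cite{XZ}. We compute moments as Gallagher \cite{Ga} did for primes in
short intervals, but we need no prime tuples conjecture because our linear forms
have two variables. Averaging over coefficients plays a similar role in the work
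of Kravitz, Woo and Xu \cite{KWX} on random polynomials.

We now define the digit $\gamma_t$ of the third number. Let $b^m\leq t<b^{m+1}$
and set
\begin{equation}\label{2.4}
\begin{gathered}
U=\lceil m^{3/10}\rceil,\quad G=9U^3,\quad M=UG,\quad s=\lceil15\log_bm\rceil,
\quad L=Ms,\\
g=bm^2+\lfloor mt/b^m\rfloor,\qquad \sigma=bm^{s+1}+\lfloor m^st/b^m\rfloor .
\end{gathered}
\end{equation}
Both $g$ and $\sigma$ are nondecreasing in $t$ for $m\geq2$, and $\sigma$
determines $m$ and $g$. Let $P_1>P_2>\dots$ be the primes below $b^s$. For an
integer $\theta$ we form a word $R_\sigma(\theta)$ of length $L$, called a
\emph{row}, in two steps.
\begin{enumerate}
\item Concatenate the least nonnegative residues of $\theta$ modulo
$P_{gM+1},\dots,P_{gM+M}$, each written with exactly $s$ digits. We call these $M$
subwords \emph{symbols}, and we divide them into $U$ \emph{groups} of $G$
consecutive symbols, numbered $u=U,\dots,2U-1$.
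\item The last symbol of each group is called \emph{signed}. In group $u$ its
\emph{control digit} is the digit standing
\begin{equation}\label{2.5}
\lambda(u,\sigma)=u^3+u\cdot(\sigma\bmod u)
\end{equation}
places to the left of its first digit. If the control digit is not zero, replace
the residue of $\theta$ in the signed symbol by the residue of $-\theta$.
\end{enumerate}
Since $1\leq\lambda(u,\sigma)<8U^3$, a control digit lies in an unsigned symbol of
the same group. Finally, write $t=\theta L+j$ with $0\leq j<L$, and let $\gamma_t$
be digit number $j$ of $R_\sigma(\theta)$, counting from $0$. For the finitely many
$t$ with $t<b^2$ or with too few primes below $b^s$, put $\gamma_t=0$.

\begin{theorem}\label{thm2.3}
The number $\gamma$ is $d$-Poisson generic for every $\ell\geq1$ and all integers
$1\leq d_1<\dots<d_\ell$.
\end{theorem}

The first step is the Chinese remainder code (see, for instance, \cite{GRS}). The
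second step introduces nonlinear relations between distant digits. The distances
(\ref{2.5}) distinguish different parts of the expansion, and this is what makes
them independent.

\begin{remark}\label{rem2.4}
The $t$-th digits of $\alpha$ and $\gamma$ can be computed in time polynomial in
$\log t$. For $\alpha$ one adds up $O(\log^2t)$ orders $\tau(q)$ to locate the
period containing position $t$, and then performs a modular exponentiation. For
$\gamma$, both the primes and the length of a row are $(\log t)^{O(1)}$.
\end{remark}

\begin{remark}\label{rem2.5}
Each of our numbers is constructed for one base. We do not know whether $\alpha$
or $\beta$ is $d$-Poisson generic for some $\ell>1$. The proof of Theorem
\ref{thm2.3} uses linearity of the times $d_ik$ and does not cover the nonlinear
times which are also allowed in Theorem 2.1 of \cite{KR}.
\end{remark}

\section{Auxiliary lemmas}\label{sec3}

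The $r$-th factorial moment measure of a point process assigns to a set the
expected number of ordered $r$-tuples of distinct points lying in it. If for every
$r$ these measures converge to Lebesgue measure on products of bounded boxes, then
the processes converge to the standard Poisson process by the method of moments
(see \cite{DV}). Our first lemma reduces the computation of moments to tuples
containing at most one dependent pair.

\begin{lemma}\label{lem3.1}
Fix $r\geq1$. For each $n$ let $\cV$ be a finite graph with all degrees less than
$D$. For $\nu\leq r$ and $\pi\in\cV$ let $X_{\nu,\pi}\in\{0,1\}$ be random
variables and $\rho_{\nu,\pi}\in[0,\rho]$ be numbers. Let $\ve\geq0$, and suppose
that as $n\to\infty$,
\begin{equation}\label{3.1}
D^r\rho\to0,\qquad\ve|\cV|^r\to0,\qquad\sum_\pi\rho_{\nu,\pi}\to\lambda_\nu<\infty .
\end{equation}
Assume that, uniformly over $I\subset\{1,\dots,r\}$ and distinct vertices
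$\pi_\nu$, $\nu\in I$,
\begin{align}
\bbE\prod_{\nu\in I}X_{\nu,\pi_\nu}&=(1+o(1))\prod_{\nu\in I}\rho_{\nu,\pi_\nu}+O(\ve)
&&\text{if no pair is adjacent},\label{3.2}\\
\bbE\prod_{\nu\in I}X_{\nu,\pi_\nu}&=O\Big(\prod_{\nu\in I}\rho_{\nu,\pi_\nu}+\ve\Big)
&&\text{if exactly one pair is adjacent}.\label{3.3}
\end{align}
Then the sum of $\bbE\prod_{\nu\leq r}X_{\nu,\pi_\nu}$ over all $r$-tuples of
distinct vertices tends to $\lambda_1\cdots\lambda_r$.
\end{lemma}

\begin{proof}
The sum of $\prod_\nu\rho_{\nu,\pi_\nu}$ over tuples having two equal or adjacent
entries is $O(D\rho)$. By (\ref{3.2}), the tuples without adjacent entries
therefore contribute $\lambda_1\cdots\lambda_r+o(1)$.

For any other tuple, choose a representative in each connected component of the
subgraph it spans, and choose one more entry adjacent to a representative. Bound
the remaining variables by $1$. By (\ref{3.3}) the expectation is
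$O(\rho\prod\rho_{\nu,\pi_\nu}+\ve)$, where the product is over the
representatives. Given the representatives there are $O(D^r)$ possible tuples, so
the total contribution is $O(D^r\rho+\ve|\cV|^r)=o(1)$.
\end{proof}

For $\alpha$ and $\beta$ it is easier to work with random arcs than with random
words. Let $y$ be uniform on $\bbR/\bbZ$, and define a point process on
$[0,\infty)\times\bbR$ by
\begin{equation}\label{3.4}
\Pi_N=\sum_{k\geq1}\sum_{j\in\bbZ}\delta_{(k/N,\ N(T^kx+j-y))}.
\end{equation}
The next lemma rests on the disjointness of weakly mixing flows from rotations
(cf.\ \cite{Fu1}).

\begin{lemma}\label{lem3.2}
If $\Pi_N$ converges to the standard Poisson process, then $x$ is Poisson generic.
\end{lemma}

\begin{proof}
Let $N=b^n$ and let $\phi$ be the fractional part of $Ny$. The word $w$ formed by
the first $n$ digits of $y$ is uniformly distributed, and
\[
M_n^{(1)}(E)=\Pi_N\big(E\times[-\phi,1-\phi)\big).
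\]
Let $(\Pi,\phi)$ be a subsequential limit in distribution of $(\Pi_N,\phi)$, with
$\phi$ regarded as a point of $\bbR/\bbZ$. Replacing $y$ by $y+u/N$ shows that its
law is invariant under $(\Pi,\phi)\mapsto(S_u\Pi,\phi+u)$, where $S_u$ subtracts
$u$ from the second coordinate of each point. Let $F$ be a bounded function of the
restriction of $\Pi$ to a bounded set. For integers $h\neq0$ and $K\geq1$,
\[
|\bbE F(\Pi)e(h\phi)|\leq\bbE\Big|\frac1K\int_0^KF(S_u\Pi)e(hu)\,du\Big|=O(K^{-1/2}),
\]
since $\Pi$ is Poisson and so the integral has mean zero and variance $O(K)$.
Hence the uniform variable $\phi$ is independent of $\Pi$. It follows that
$\Pi(\,\cdot\times[-\phi,1-\phi))$ is a standard Poisson process and that the map
producing it is almost surely continuous at $(\Pi,\phi)$. This proves the lemma.
\end{proof}

The following well known fact describes the orbits
$O_q=\{b^i/q \bmod 1:\ i\geq0\}$ for $q\in\cQ$.

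\begin{lemma}\label{lem3.3}
There is $D_0\in\cQ$ such that for every $q\in\cQ$ the set $O_q$ is invariant under
translation by $1/q'$, where $q'=q/\gcd(q,D_0)$. In particular,
$q/D_0\leq\tau(q)\leq q$.
\end{lemma}

\begin{proof}
Choose a power $c>1$ of $b$ with $c\equiv1 \pmod{p_1^2p_2^2}$. Let $a_i\geq2$ be
the exponent of $p_i$ in $c-1$, and put $D_0=p_1^{a_1}p_2^{a_2}$. By the binomial
theorem, the exponent of $p_i$ in $c^k-1$ equals $a_i$ plus its exponent in $k$.
Thus $c$ has order $q'$ modulo $q$, and its powers exhaust the $q'$ residues
congruent to $1$ modulo $q/q'$. For $a$ coprime to $q$, the orbit of $a/q$ under
multiplication by $c$ is therefore $a/q+\bbZ/q'$.
\end{proof}

The last lemma is the source of cancellation in Section \ref{sec6}. Put
$\chi(0)=1$ and $\chi(a)=-1$ for $1\leq a<b$.

\begin{lemma}\label{lem3.4}
There is $c_b>0$ such that if $\|2\psi\|\geq1/(2b)$ and $|f|,|f'|\leq1$, then
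\[
\Big|b^{-2}\sum_{a,a'=0}^{b-1}f(a)f'(a')\,e(\chi(a)a'\psi)\Big|\leq1-c_b .
\]
\end{lemma}

\begin{proof}
The sum of the four terms with $a,a'\in\{0,1\}$ has modulus at most
\[
|f'(0)+f'(1)e(\psi)|+|f'(0)+f'(1)e(-\psi)|.
\]
By convexity this expression attains its maximum when $|f'(0)|=|f'(1)|=1$, and then
it equals $2|\cos\pi(\xi+\psi)|+2|\cos\pi(\xi-\psi)|$ for some real $\xi$. One of
$\|\xi\pm\psi\|$ is at least $1/(4b)$, so we can take
$c_b=2b^{-2}(1-\cos\frac\pi{4b})$.
\end{proof}

\section{Denominators generated by two primes}\label{sec4}

In this section $x=\alpha$. Fix $r$ and boxes $B_\nu=E_\nu\times J_\nu$,
$\nu\leq r$, where $E_\nu\subset[0,\infty)$ and $J_\nu\subset\bbR$ are bounded
nondegenerate intervals, and fix $c>\max_\nu\sup E_\nu$. Implied constants may
depend on these data. We will show that the $r$-th factorial moment measure
$\mu_{N,r}$ of $\Pi_N$ satisfies
\begin{equation}\label{4.1}
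\mu_{N,r}(B_1\times\dots\times B_r)\longrightarrow|B_1|\cdots|B_r|.
\end{equation}

\subsection{Reduction to periodic orbits}
Let $t_q$ be the position at which the period of $1/q$ begins. For $X\geq1$ the
interval $(X/p_1,X]$ contains exactly $1+\lfloor\log_{p_2}X\rfloor$ elements of
$\cQ\cup\{1\}$. With Lemma \ref{lem3.3} this gives $t_q\asymp q\log q$ for large
$q$. Hence there are $O(\log^2N)$ denominators with $t_q\leq cN$, and all of them
are $O(N/\log N)$. We consider only indices $k$ lying in these periods.

For $k=t_q+i$ with $0\leq i<\tau(q)$, put $z_k=b^i/q\bmod1$. Call $k$
\emph{regular} if $q\geq N(\log N)^{-3r}$ and $i\leq\tau(q)-3\log_bN$. For regular
$k$ and large $N$,
\begin{equation}\label{4.2}
|T^k\alpha-z_k|\leq N^{-2},\qquad k/N-t_q/N=O(1/\log N).
\end{equation}
The number of indices which are not regular is $O(N(\log N)^{1-3r})$, and the first
estimate in (\ref{4.2}) fails for only $O(\log^3N)$ indices.

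An arc of length $O(1/N)$ contains at most one point of each $O_q$. It therefore
contains $T^k\alpha$ or $z_k$ for only $O(\log^3N)$ indices $k$. Consequently the
tuples containing an index which is not regular contribute
\[
O\big(N^{-1}\cdot N(\log N)^{1-3r}\cdot(\log N)^{3(r-1)}\big)=o(1)
\]
to (\ref{4.1}). The same is true after $(k,T^k\alpha)$ is replaced by $(t_q,z_k)$
in (\ref{3.4}). By (\ref{4.2}), enlarging and shrinking the boxes slightly, it
suffices to prove (\ref{4.1}) for the process obtained by this replacement, with
$q$ restricted to
\[
\cV=\{q\in\cQ:\ q\geq N(\log N)^{-3r},\ t_q\leq cN\}.
\]
Its factorial moment is the sum in Lemma \ref{lem3.1} with
\[
X_{\nu,q}=\bbI_{E_\nu}(t_q/N)\,\#\{z\in O_q+\bbZ:\ N(z-y)\in J_\nu\}\in\{0,1\}.
\]
The means $\rho_{\nu,q}=\bbI_{E_\nu}(t_q/N)|J_\nu|\tau(q)/N$ are $O(1/\log N)$, and
their sum over $\cV$ tends to $|B_\nu|$.

\subsection{Proof of Theorem \ref{thm2.1}}
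Let $v(a)$ denote the exponent of $p_1$ in a nonzero integer $a$. Declare distinct
$q,\tilde q\in\cV$ adjacent if $|v(q)-v(\tilde q)|\leq(\log\log N)^2$. Each value
of $v$ is taken $O(\log\log N)$ times on $\cV$, so $D=O((\log\log N)^3)$. Thus
(\ref{3.1}) holds with $\ve=(\log N)^{-2r-1}$.

By Lemma \ref{lem3.3}, $X_{\nu,q}=F_{\nu,q}(q'y)$, where $F_{\nu,q}$ is the
indicator of a union of at most $D_0$ arcs. Its Fej\'er mean of order
$H=\lceil(\log N)^{2r+2}\rceil$ takes values in $[0,1]$ and differs from it by
$O(H^{-1}\log H)=O(\ve)$ in $L^1$. Since $q'y$ is uniform, passing to Fej\'er means
changes the expectation of a product of at most $r$ of our variables by $O(\ve)$.

The nonzero frequencies in $y$ of such a mean are $hq'$ with $0<|h|\leq H$, and
\begin{equation}\label{4.3}
v(hq')=v(q)+O(\log\log N).
\end{equation}
We claim that if $f=hq'+\tilde h\tilde q'$ is a nonzero frequency of a product of
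two means, then $v(f)$ is within $O(\log\log N)$ of $v(q)$ or of $v(\tilde q)$. This
follows from (\ref{4.3}) unless both terms of $f$ are nonzero and have the same
valuation. In that case $v(q)-v(\tilde q)=O(\log\log N)$. Since also
$\log(q/\tilde q)=O(\log\log N)$, the exponents of $p_2$ in $q$ and $\tilde q$
differ by $O(\log\log N)$. Therefore the integer $f/\gcd(q',\tilde q')$ is at most
$(\log N)^{O(1)}$ in absolute value, and the claim follows.

Consider now a tuple of distinct vertices with at most one adjacent pair. For large
$N$, nonzero frequencies coming from different connected components have different
valuations, so no sum of them vanishes. Hence the expectation of the product of the
$X_{\nu,q_\nu}$ factors over the components, with an error $O(\ve)$. This proves
(\ref{3.2}).

For (\ref{3.3}) it remains to estimate one pair $q\neq\tilde q$. If $z\in O_q$ and
$\tilde z\in O_{\tilde q}$, then $z-\tilde z$ is a multiple of
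$1/\mathrm{lcm}(q,\tilde q)$. It is not zero, because the two fractions have
different reduced denominators. Each value modulo $1$ arises from at most
$\gcd(q,\tilde q)$ pairs. Thus there are at most $2Cq\tilde q/N$ pairs with
$\|z-\tilde z\|\leq C/N$, and
\[
\bbE X_{\nu,q}X_{\tilde\nu,\tilde q}=O(q\tilde q/N^2).
\]
By Lemma \ref{lem3.3} the expectation is $O(\rho_{\nu,q}\rho_{\tilde\nu,\tilde q})$;
it vanishes if one of these means does. Lemma \ref{lem3.1} now gives (\ref{4.1}).

By (\ref{4.1}) and Lemma \ref{lem3.2}, $\alpha$ is Poisson generic. Also by
(\ref{4.1}), $\mu_{N,r}$ converges to Lebesgue measure on bounded Jordan measurable
sets. For large $N$ the left hand side of (\ref{2.3}) is the $\mu_{N,r}$-measure of
the set of all $((t_\nu,u_\nu))_{\nu\leq r}$ such that every $t_\nu\in[0,1]$,
$u_r\in[0,1]$, and $u_\nu-u_r\in J_\nu$ for $\nu<r$. This set has volume
$\prod_{\nu<r}|J_\nu|$, which proves (\ref{2.3}). \qed

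\section{Prime denominators}\label{sec5}

\subsection{Prime values of a random linear form}
We use Bienvenu's extension \cite{Bi} of the Green--Tao--Ziegler theorem \cite{GT},
\cite{GTZ} to coefficients growing like a power of a logarithm, in the following
special case. Fix $r$ and a closed square $\cS\subset(0,1)^2$. Let
$\psi_1,\dots,\psi_r$ be pairwise nonproportional linear forms in two variables,
positive on $\cS$, with integer coefficients of absolute value at most $\log R$.
Set
\[
\fs_p=\Big(1-\frac1p\Big)^{-r}p^{-2}\,\#\Big\{(u,v)\bmod p:\ p\nmid\prod_\nu\psi_\nu(u,v)\Big\},
\qquad\fS=\prod_p\fs_p .
\]
If all $\fs_p$ are positive then, uniformly in the forms,
\begin{equation}\label{5.1}
\sum_{(u,v)\in R\cS\cap\bbZ^2}\ \prod_{\nu=1}^r\Lambda(\psi_\nu(u,v))
=(1+o(1))\,\fS R^2|\cS|\quad\text{as }R\to\infty,
\end{equation}
where $\Lambda$ is the von Mangoldt function.

Put $K=\sqrt{\log R}$, and let $\cC(\cS)$ be the open cone of vectors having
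positive scalar product with every point of $\cS$. For integers $u,v$ define
\[
\Xi_{u,v}=\{(m_1/K,m_2/K):\ m_1,m_2\in\bbZ,\ m_1u+m_2v\text{ is prime}\}.
\]

\begin{lemma}\label{lem5.1}
If $(u,v)$ is uniformly distributed on the coprime pairs in $R\cS$, then
$\Xi_{u,v}$ converges on $\cC(\cS)$ to the standard Poisson process as $R\to\infty$.
\end{lemma}

\begin{proof}
Fix closed rectangles $B_1,\dots,B_r\subset\cC(\cS)$, and identify a vector in
$KB_\nu\cap\bbZ^2$ with a linear form $\psi_\nu$. On $R\cS$ we have
$\psi_\nu\asymp RK$. So, for large $R$, a value $\psi_\nu(u,v)$ can be prime only if
$\gcd(u,v)=1$ and the vector $\psi_\nu$ is primitive. Call a tuple
$(\psi_1,\dots,\psi_r)$ good if its entries are primitive and distinct. They are
then pairwise nonproportional. For a good tuple, (\ref{5.1}) shows that the number
of $(u,v)\in R\cS$ at which all the forms are prime is
\begin{equation}\label{5.2}
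(1+o(1))\,\fS R^2|\cS|K^{-2r}+O(R^{8/5}),
\end{equation}
where the last term accounts for proper prime powers. This also holds if some
$\fs_p=0$, since then $p<r$ and there are no such $(u,v)$. There are
$(6/\pi^2+o(1))R^2|\cS|$ coprime pairs in $R\cS$. Convergence of the factorial
moments therefore reduces to
\begin{equation}\label{5.3}
\sum_{\text{good tuples}}\fS=\big(6/\pi^2+o(1)\big)K^{2r}\prod_\nu|B_\nu| .
\end{equation}

Let $P=\frac12\log K$ and $\fS_P=\prod_{p\leq P}\fs_p$. For a good tuple,
$\fs_p=1+O(1/p)$ always, and $\fs_p=1+O(p^{-2})$ unless $p$ divides the product of
the determinants of pairs of the forms. This product is a nonzero integer of size
at most $K^{O(1)}$, so it has $O(P/\log P)$ prime factors greater than $P$. Hence
$\fS=(1+o(1))\fS_P$ uniformly.

As a function of an arbitrary tuple, $\fS_P$ is periodic modulo
$\prod_{p\leq P}p\leq4^P=o(K)$. The mean of $\fs_p$ over all tuples modulo $p$ is
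$1-p^{-2}$, because a random form vanishes at a given $(u,v)\not\equiv(0,0)$ with
probability $1/p$. So the mean of $\fS_P$ over all tuples in
$\prod_\nu(KB_\nu\cap\bbZ^2)$ tends to $6/\pi^2$. If a tuple is not good and
$\fS_P\neq0$, then it has two equal entries or an entry divisible by a prime greater
than $P$. Such tuples form a proportion $O(1/P)$ of all tuples, while always
$\fS_P=O(\log^rP)$. This proves (\ref{5.3}).
\end{proof}

\subsection{Proof of Theorem \ref{thm2.2}}
Let $x=\beta$, $R=\lfloor\sqrt{2N}\rfloor$ and $Q=RK$, so that
$N\sim Q^2/(2\log Q)$. By the prime number theorem, the positions $k$ in the word
belonging to a prime $p=O(Q)$ satisfy $k/N=(p/Q)^2+o(1)$. Associate with the $i$-th
position of the period of $a/p$, counted from $0$, the fraction $b^ia/p\bmod1$. This
is a bijection between the positions belonging to $p$ and the fractions $c/p$ with
$0<c<p$. Moreover, $|T^k\beta-c/p|\leq N^{-2}$ unless $k$ is within $3\log_bN$ of
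the end of a period.

The primes with $\tau(p)\leq Q^{1/3}$ divide $\prod_{j\leq Q^{1/3}}(b^j-1)$, so there
are $O(Q^{2/3})$ of them. Hence the primes $p=O(Q)$ produce $O(Q^{5/3})$ periods, and
only $o(N)$ positions are exceptional. Each position gives a point in a fixed
bounded set with probability $O(1/N)$. Exceptional positions can thus be ignored,
and the positions $k\leq\delta N$ matter with probability $O(\delta)$. By Lemma
\ref{lem3.2} it is enough to show that
\begin{equation}\label{5.4}
\Pi_N'=\sum_{p\text{ prime}}\ \sum_{c\in\bbZ}\delta_{((p/Q)^2,\ N(c/p-y))}
\end{equation}
converges on $(0,\infty)\times\bbR$ to the standard Poisson process. The terms with
$p\mid c$ matter only when $\|y\|=O(1/N)$.

Let $a/u<a'/v$ be the consecutive Farey fractions of order $R$ enclosing $y$. Then
$a'u-av=1$, and $y=a/u+z/(uv)$ with $0\leq z<1$. The pair $(u,v)$ takes each coprime
value with $u,v\leq R<u+v$ with probability $1/(uv)$, and $z$ is uniform and
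independent of it. Therefore $(\bar u,\bar v)=(u/R,v/R)$ converges in distribution
to the probability density $6/(\pi^2\bar u\bar v)$ on the triangle
$\bar u,\bar v<1<\bar u+\bar v$.

Every $(c,p)\in\bbZ^2$ is uniquely of the form $m_1(a,u)+m_2(a',v)$ with integers
$m_1,m_2$, and then $c-py=m_2(1-z)/u-m_1z/v$. Put $\mu_i=m_i/K$ and
\[
\xi=\mu_1\bar u+\mu_2\bar v,\qquad\eta=-\mu_1z/\bar v+\mu_2(1-z)/\bar u .
\]
The corresponding point in (\ref{5.4}) is $(\xi^2,NR^{-2}\eta/\xi)$. Thus $\Pi_N'$
is the image of $\Xi_{u,v}$ under a map converging to
\[
\Phi_{\bar u,\bar v,z}(\mu_1,\mu_2)=\big(\xi^2,\ \eta/(2\xi)\big).
\]
Both $(\mu_1,\mu_2)\mapsto(\xi,\eta)$ and $(\xi,\eta)\mapsto(\xi^2,\eta/(2\xi))$ have
Jacobian $1$. So $\Phi_{\bar u,\bar v,z}$ is an area preserving diffeomorphism of the
half plane $\xi>0$ onto $(0,\infty)\times\bbR$.

Fix a compact set $B\subset(0,\infty)\times\bbR$. Up to a set of arbitrarily small
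limiting probability, the triangle is a union of finitely many nonoverlapping
squares $\cS$ so small that the sets $\Phi^{-1}_{\bar u,\bar v,z}B$ with
$(\bar u,\bar v,z)\in\cS\times[0,1]$ lie in one compact subset of $\cC(\cS)$.
Condition on $(\bar u,\bar v)\in\cS$. Apply Lemma \ref{lem5.1} to the squares of an
arbitrarily fine subdivision of $\cS$, on each of which the weight $1/(uv)$ is nearly
constant. It follows that $(\bar u,\bar v,z)$ and the restriction of $\Xi_{u,v}$ to
$\cC(\cS)$ converge jointly, and that the limit of the latter is a standard Poisson
process independent of the former. Its image under $\Phi_{\bar u,\bar v,z}$ is a
standard Poisson process on $B$, which completes the proof. \qed

\section{Multiple recurrence}\label{sec6}

In this section $x=\gamma$. Fix $d$, $r$ and $c>0$, on which implied constants may
depend. Let $n$ be large and put $N=b^{\ell n}$.

\subsection{Blocks and pieces}
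Call the level sets of $t\mapsto\sigma$ \emph{blocks}. A block inside
$[b^m,b^{m+1})$ is an interval of length $b^mm^{-s}+O(1)$, and
$\log m^s\asymp\log^2m$. By Ingham's theorem \cite{In}, gaps between consecutive
primes below $X$ are $O(X^{2/3})$. Since $(g+1)M=O(m^{16/5})$ and $b^s\geq m^{15}$,
every prime $p$ used in a row satisfies
\begin{equation}\label{6.1}
0<1-p/b^s=O(m^{-9/5}).
\end{equation}

For large positions, different values of $g$ use disjoint sets of primes. Indeed, if
the values of $s$ differ this follows from (\ref{6.1}), and otherwise it follows from
$(g+1)M\leq g'M'$ for $g<g'$. By (\ref{2.4}), for large $k$ the positions
$d_1k,\dots,d_\ell k$ have different values of $g$. Hence they lie in different
blocks and use disjoint sets of primes.

The \emph{windows} of $k$ are the intervals $[d_ik,d_ik+n)$, $i\leq\ell$. For each
$k$ at most one word satisfies $X_k(w)=1$. Discarding $o(b^n)$ indices therefore
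changes $M_n^d$ with probability $o(1)$. We discard all $k<b^{n/2}$ and all
$k\leq cN$ for which some window is not contained in one block. This is permissible
because only $\exp(O(\log^2n))$ blocks are involved. In all windows of the remaining
$k\leq cN$ we have
\begin{equation}\label{6.2}
m\asymp n,\quad s\asymp\log n,\quad U\asymp n^{3/10},\quad
Gs\asymp n^{9/10}\log n,\quad L\asymp n^{6/5}\log n .
\end{equation}

If a window in block $\sigma$ starts at $\theta L+j$, $0\leq j<L$, then it consists
of digits number $j,\dots,j+n-1$ of $R_\sigma(\theta)R_\sigma(\theta+1)$. We call
$(\sigma,j)$ its \emph{label}. Partition the remaining $k$ into \emph{pieces}
according to the labels $(\sigma_i,j_i)$ of their $\ell$ windows, and let $\cV$ be the
set of pieces. A piece is the intersection of an interval with the solution set of
the congruences $d_ik\equiv j_i\pmod{L_i}$. It is thus a progression
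\[
\pi=\{k_\pi+\Delta z:\ 0\leq z<Z_\pi\},\qquad\Delta\mid L_1\cdots L_\ell ,
\]
on which the row number $\theta_i$ of the $i$-th window is an affine function of $z$
with integer slope $d_i\Delta/L_i$. The lengths of the blocks show that each piece has
diameter $o(N)$ and that, for some $c_1>0$,
\begin{equation}\label{6.3}
Z_\pi\leq N\exp(-c_1\log^2n),\qquad|\cV|\leq\exp(O(\log^2n)).
\end{equation}

Call two distinct pieces \emph{adjacent} if some block occurs in the labels of both.
When $m$ changes by $O(1)$, the block length changes by a factor at most $n^{O(1)}$.
So if $d_ik$ stays in one block, each $d_{i'}k$ visits at most $n^{O(1)}$ blocks. There
are also at most $n^{O(1)}$ choices for each $j_{i'}$. Hence all degrees in $\cV$ are
less than some $D=n^{O(1)}$.

\subsection{Recovering the index from the word}
Fix a piece $\pi$ and put $X_\pi(w)=\sum_{k\in\pi}X_k(w)$. The location of the symbols
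and control digits relative to the $i$-th window is the same for all $k\in\pi$. Call a
symbol \emph{relevant} if it meets one of the windows, or if it contains the control
digit of a signed symbol meeting that window.

For each window, at most two symbols meet it without being contained in it. Only the
first group meeting it can have such a control digit outside it. Thus the total
number $f_\pi$ of digits of relevant symbols outside the windows is $O(\log n)$. The
relevant symbols of one window lie in a stretch of length less than $L$, so all
relevant symbols of $\pi$ have distinct primes. We index them by their primes. By
(\ref{6.1}), the product $Q_\pi$ of these primes satisfies
\begin{equation}\label{6.4}
Q_\pi=(1+o(1))\,Nb^{f_\pi}.
\end{equation}

Fill every window with $w$, and fill the $f_\pi$ remaining digits with a word $\eta$.
Each relevant symbol then has a value $y_p\in[0,b^s)$. Let $\chi_p=-1$ if the symbol is
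signed and its control digit is nonzero, and $\chi_p=1$ otherwise. The rows of the
index $k_\pi+\Delta z$ carry exactly these digits if and only if, for each relevant
symbol, $y_p<p$ and $\chi_py_p$ is congruent modulo $p$ to the number $\theta_i$ or
$\theta_i+1$ of its row. To see sufficiency, note that the unsigned symbols agree, so
the control digits agree, and then so do the signed symbols.

Each $p$ exceeds all $d_i$ and $L_i$, so the slope $d_i\Delta/L_i$ is invertible modulo
$p$. By the Chinese remainder theorem, the congruences are equivalent to
$z/Q_\pi\equiv\phi_\pi(w,\eta)\pmod1$, where
\begin{equation}\label{6.5}
\phi_\pi(w,\eta)=\frac{a_\pi}{Q_\pi}+\sum_p\frac{c_p\chi_py_p}{p}\pmod1 .
\end{equation}
The integers $a_\pi$ and $c_p$ do not depend on $w$ or $\eta$, and $p\nmid c_p$. Let
$W_\pi(w,\eta)$ be the indicator of the event that all $y_p<p$. Since $Z_\pi\leq Q_\pi$,
\begin{equation}\label{6.6}
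X_\pi(w)=\sum_\eta W_\pi(w,\eta)\,\bbI_{[0,Z_\pi/Q_\pi)}\big(\phi_\pi(w,\eta)\big).
\end{equation}

The word $w$ alone determines $y_p$ and $\chi_p$ for all but at most $4\ell$ relevant
symbols. So it determines $z$ modulo a number which is at least $Nn^{-O(1)}$. By
(\ref{6.3}) this number exceeds $Z_\pi$, and therefore
\begin{equation}\label{6.7}
X_\pi\in\{0,1\}.
\end{equation}

\subsection{Independence of pieces}
Put $H=\lceil\exp(\log^3n)\rceil$.

\begin{lemma}\label{lem6.1}
Let $\pi_1,\dots,\pi_r$ be distinct pieces with at most one adjacent pair. Then for all
$\eta_1,\dots,\eta_r$ and all integers $h_1,\dots,h_r\in[-H,H]$ which are not all zero,
\begin{equation}\label{6.8}
\Big|\bbE\prod_{\nu=1}^rW_{\pi_\nu}(w,\eta_\nu)\,e\big(h_\nu\phi_{\pi_\nu}(w,\eta_\nu)\big)\Big|
\leq(1-c_b)^{n^{1/11}}.
\end{equation}
\end{lemma}

\begin{proof}
Up to a constant of modulus one, the random variable in (\ref{6.8}) is the product of
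the \emph{factors}
\begin{equation}\label{6.9}
\bbI_{\{y_p<p\}}\,e(h_\nu c_p\chi_py_p/p),
\end{equation}
one for each $\nu$ and each relevant symbol of $\pi_\nu$. A factor depends only on the
digits of $w$ lying in its symbol and, if the symbol is signed and $h_\nu\neq0$, on its
control digit.

Call the windows of $\pi_\nu$ \emph{active} if $h_\nu\neq0$. We first find an active
window whose label is shared by no other active window. If some piece with
$h_\nu\neq0$ is adjacent to no other such piece, any of its windows will do.
Otherwise the pieces with $h_\nu\neq0$ are exactly the adjacent pair. Their sets of
labels both have $\ell$ elements and are different, since the order of the windows is
determined by their blocks. So one set contains a label missing from the other. Fix
such a window, with label $(\sigma,j)$, belonging to $\pi_\nu$.

Let $Y$ be the product of the nonzero differences $\sigma-\sigma'$, where $\sigma'$ runs
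over the blocks of all $r\ell$ windows; an empty product equals $1$. Then
$\log|Y|=O(\log^2n)$. Since $\mathrm{lcm}(1,\dots,X)$ grows exponentially in $X$, some
positive integer $\kappa=O(\log^2n)$ does not divide $Y$.

At least half of our window lies in one row. By (\ref{6.2}), it contains
$\gg n^{1/10}/\log n$ complete groups with consecutive numbers $u$. Keep those for which
$\kappa\mid u$ and the prime $p$ of the signed symbol does not divide $h_\nu$. Since
$h_\nu$ has $O(\log^3n)$ prime factors, $\gg n^{1/10}/\log^3n$ groups are kept.

Consider one of them. We have $\|2h_\nu c_p/p\|>b^{-s}$. Multiplication by $b$ multiplies
$\|\xi\|$ by $b$ as long as $\|\xi\|<1/(2b)$, so there is $0\leq i<s$ such that
\begin{equation}\label{6.10}
\|2\psi\|\geq1/(2b),\qquad\text{where }\psi=h_\nu c_pb^i/p .
\end{equation}
Let $a'$ be the position in $w$ of the digit of weight $b^i$ in the signed symbol, and
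let $a<a'$ be the position of its control digit.

We claim that no factor other than that of this symbol depends on both $w_a$ and
$w_{a'}$. Indeed, $a'-a\geq U^3$ exceeds the length of every symbol. Such a factor must
therefore come from a signed symbol of an active window, which contains $a'$ and has its
control digit at $a$. Let $(\sigma',j')$ be the label of that window and $u'$ the number
of that group. Then
\[
\lambda(u,\sigma)-\lambda(u',\sigma')=O(\log n).
\]
By (\ref{2.5}), the left hand side has absolute value at least
$\min(u,u')\gg n^{3/10}$ unless $u=u'$ and $\sigma\equiv\sigma'\pmod u$. As
$\kappa\mid u$ and $\kappa\nmid Y$, this forces $\sigma'=\sigma$. The two windows thus
have the same row structure, and in both the signed symbol of group $u$ begins at the
same position of $w$. Hence $j'=j$. By the choice of our window, it is the same window
and the same symbol. This proves the claim.

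Each factor depends only on digits within one group of its own window, and by
(\ref{6.2}) all groups have comparable lengths. Take every $C$-th kept group, where $C$
is a sufficiently large constant. We obtain at least $n^{1/11}$ pairs $(a,a')$ such that
no factor depends on digits from two different pairs.

Condition on all digits of $w$ outside these pairs. The conditional expectation is a
number of modulus at most one times a product over the pairs. By the claim, the term of
the pair $(a,a')$ has the form
\[
\bbE\,f(w_a)f'(w_{a'})\,e\big(\chi(w_a)w_{a'}\psi\big),\qquad|f|,|f'|\leq1 .
\]
Here the contribution of the other digits of the signed symbol to the exponent in
(\ref{6.9}) is included in $f$, and its indicator is included in $f'$. Now (\ref{6.8})
follows from (\ref{6.10}) and Lemma \ref{lem3.4}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2.3}}
We use the Erd\H os--Tur\'an--Koksma inequality (see \cite{DT}): if $\mu$ is a positive
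measure of mass at most one on $(\bbR/\bbZ)^r$ and $J$ is a box, then
\[
\big|\mu(J)-\hat\mu(0)|J|\big|\leq C_r\Big(H^{-1}+\sum_{0<\max|h_\nu|\leq H}|\hat\mu(h)|\Big).
\]
Let $\pi_1,\dots,\pi_r$ be as in Lemma \ref{lem6.1}, and fix $\eta_1,\dots,\eta_r$. Take for
$\mu$ the distribution of $(\phi_{\pi_\nu}(w,\eta_\nu))_{\nu\leq r}$ restricted to the event
that all $W_{\pi_\nu}=1$, and take $J=\prod_\nu[0,Z_{\pi_\nu}/Q_{\pi_\nu})$. By (\ref{6.8})
the right hand side is $O(1/H)$.

Summing over the $n^{O(1)}$ choices of the $\eta_\nu$ and using (\ref{6.6}), we get
\[
\bbE\prod_{\nu=1}^rX_{\pi_\nu}=\bbP\{\text{all }W_{\pi_\nu}=1\}
\prod_{\nu=1}^r\frac{Z_{\pi_\nu}b^{f_{\pi_\nu}}}{Q_{\pi_\nu}}+O\big(n^{O(1)}/H\big),
\]
where in the probability on the right $w,\eta_1,\dots,\eta_r$ are independent and uniform.
Each of the $O(n)$ values $y_p$ is then uniform on $[0,b^s)$, so this probability is
$1-O(n^{-4/5})$ by (\ref{6.1}). With (\ref{6.4}) this yields, uniformly,
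\begin{equation}\label{6.11}
\bbE\prod_{\nu=1}^rX_{\pi_\nu}=(1+o(1))\prod_{\nu=1}^r\frac{Z_{\pi_\nu}}N+O(H^{-1/2}).
\end{equation}
The same estimate holds for tuples of fewer than $r$ pieces.

Given intervals $E_1,\dots,E_r\subset[0,c)$, set
\[
X_{\nu,\pi}=\bbI_{E_\nu}(k_\pi/N)X_\pi,\qquad
\rho_{\nu,\pi}=\bbI_{E_\nu}(k_\pi/N)Z_\pi/N,\qquad\ve=H^{-1/2}.
\]
The pieces have diameter $o(N)$ and cover all but $o(N)$ indices $k\leq cN$, so
$\sum_\pi\rho_{\nu,\pi}\to|E_\nu|$. The other two conditions in (\ref{3.1}) follow from
(\ref{6.3}) and $D=n^{O(1)}$. In view of (\ref{6.7}) and (\ref{6.11}), Lemma \ref{lem3.1}
applies for every $r$. Hence $\sum_\pi X_\pi\delta_{k_\pi/N}$ converges to the standard
Poisson process on $[0,c)$.

With probability $1-o(1)$, the restriction of $M_n^d$ to $[0,c]$ is obtained from this
process by moving each point by $o(1)$. Since $c$ is arbitrary, $\gamma$ is $d$-Poisson
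generic. \qed

\end{document}
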